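\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\Ram}{\textup{\textsc{Ramsey}}}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\enc}{enc}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\dproblem}[3]{\begin{center}\fbox{\begin{minipage}{.92\linewidth}
\textsc{#1}\\[2pt]\textbf{Input:} #2\\\textbf{Question:} #3
\end{minipage}}\end{center}}

\title{The Complexity of Multicolour Ramsey Numbers}
\author{Claude}
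\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of computing generalised Ramsey numbers, which has been known to be NP-hard since (Burr, Ars Combinatoria 1984): given a list of graphs $G_0,\dots,G_k$ and a number $N$ in binary, decide if the edges of $K_N$ can be coloured so that no colour $i$ contains a copy of $G_i$. We prove that this problem is NEXP-complete, even for planar graphs of treewidth at most $3$.

It follows, without any complexity-theoretic assumption, that multicolour Ramsey numbers cannot be computed in polynomial time.
\end{abstract}

\section{Introduction}

Ramsey's theorem \cite{Ramsey30} says that for all graphs $G_0,\dots,G_k$ there is an $N$ such that every colouring of the edges of $K_N$ with colours $0,\dots,k$ contains, for some $i$, a copy of $G_i$ in colour $i$. The least such $N$ is the \emph{Ramsey number} $r(G_0,\dots,G_k)$. These numbers are notoriously difficult to determine. Decades of work, much of it computer-assisted, have produced exact values only for very small graphs and for special families \cite{Radziszowski}. Is this difficulty inherent? The question leads to the following decision problem.

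\dproblem{Ramsey}
{A list of graphs $G_0,\dots,G_k$ and a number $N\in\mathbb N$ (in binary encoding).}
{Is $r(G_0,\dots,G_k)>N$?}

The graphs are given explicitly, and their number is part of the input. Since Ramsey numbers can be exponentially large, it is the binary encoding of $N$ that makes this problem polynomial-time equivalent to computing $r(G_0,\dots,G_k)$.

Burr \cite{Burr84} proved in 1984 that computing Ramsey numbers is $\NP$-hard, already for two colours. Guessing a colouring shows that \Ram\ is in $\NEXP$. To the best of our knowledge, this exponential gap has remained open, and no lower bound beyond the polynomial hierarchy was known for any number of colours. We show that the upper bound is the truth.

\begin{theorem}\label{thm:main}
\Ram\ is $\NEXP$-complete. This holds even if all $G_i$ are planar and have treewidth at most $3$.
\end{theorem}

A reduction faces two obstacles. The host graph $K_N$ has no structure in which an instance could be stored. Moreover, $N$ has to be exponential, and in this range even the order of magnitude of most Ramsey numbers is unknown.

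We construct graphs whose Ramsey numbers are exponential and can nevertheless be estimated very precisely. The graph $G_0$ is a star with roughly $m$ leaves, and $G_1,\dots,G_k$ are long odd rings of gadgets. Every nearly extremal colouring then consists of about $2^k$ \emph{cells} of about $m$ vertices each, which are arranged like the cubes in a periodic cube tiling of $\mathbb R^k$. A divisibility condition decides whether a cell has room for one more vertex. We choose the gadgets so that the maximum number of these extra vertices tells us whether a probabilistically checkable proof of exponential length exists.

In contrast to $\NP$-hardness, $\NEXP$-hardness gives unconditional lower bounds. Our reduction also has a gap, so the leading digits of a Ramsey number are already hard to compute.

\begin{corollary}\label{cor:main}
\Ram\ is neither in $\NP$ nor in $\coNP$. No polynomial-time algorithm approximates $r(G_0,\dots,G_k)$ with relative error at most $s^{-2}$, where $s:=\sum_i|G_i|$.
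\end{corollary}

The reduction needs an unbounded number of colours. We do not determine the complexity of the problem for a fixed number of colours.

\subsection*{Related Work}

Most complexity results in Ramsey theory concern \emph{arrowing}, where $K_N$ is replaced by an arbitrary host graph given in the input. Schaefer \cite{Schaefer01} proved that arrowing is $\Pi_2^p$-complete, and Ko and Tzeng \cite{KoT91} obtained a similar result for partially precoloured complete graphs. These problems lie in the polynomial hierarchy because the host graph is written out. The same is true of \Ram\ with $N$ in unary.

Our colourings are related to the hypercube colourings in Jenssen and Skokan's determination of the Ramsey numbers of long odd cycles \cite{JenssenS21}. Their proof uses the regularity method, whereas our graphs must have size polynomial in $k$. For this range, Gir\~ao and Hunter \cite{GiraoH24} bounded the order of a complete graph that can be coloured without short monochromatic odd cycles, by deleting few vertices to make each colour bipartite. We use this idea, and we depend on the sharper bound of Janzer and Yip \cite{JanzerY25}. The description of cube tilings by codes is familiar from work on Keller's conjecture \cite{LagariasS94}.

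Our reduction starts from the proof system of Ben-Sasson and Viola \cite{BenSassonV14} and passes through a gap version of dependency quantified formulas \cite{PetersonR79}. As in the $\NEXP$-hardness proof for homomorphism reconstruction \cite{GervensGHS26}, a count given in binary forces exponentially many locally checked copies of one formula, and equality in a counting inequality forces a regular structure.

\subsection*{Organisation of the Paper}

Section~\ref{sec:packing} shows that a packing problem for subcubes is hard. Section~\ref{sec:codes}, the main part of the paper, relates Ramsey numbers to codes. Section~\ref{sec:main} combines the two and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Preliminaries}

For integers $a,b$ we let $[a,b]:=\{a,\dots,b\}$ and $[b]:=[1,b]$. Graphs are finite and simple, $|G|$ is the number of vertices of $G$, and copies of a graph need not be induced. In an edge-coloured graph, an \emph{$i$-neighbour} of $v$ is a vertex joined to $v$ in colour $i$.

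A string in $\{0,1,*\}^\ell$ is identified with the \emph{subcube} of $\{0,1\}^\ell$ obtained by filling in the $*$ positions in all possible ways. Two subcubes are disjoint if and only if at some position one has a $0$ and the other a $1$.

We use the following known results.

\begin{theorem}[Erd\H os--Gallai \cite{ErdosG59}]\label{thm:eg}
A graph that contains no path with $q$ edges has average degree at most $q-1$. Equality holds only for disjoint unions of copies of $K_q$.
\end{theorem}

\begin{theorem}[Dirac \cite{Dirac52}, Hajnal--Szemer\'edi \cite{HajnalS70}]\label{thm:factor}
Let $G$ be a graph on $n\ge3$ vertices. If its minimum degree is at least $n/2$, then $G$ has a Hamilton cycle. If $q$ divides $n$ and the minimum degree is at least $(1-1/q)n$, then $V(G)$ can be partitioned into cliques of order $q$.
\end{theorem}

\begin{theorem}[Janzer--Yip \cite{JanzerY25}]\label{thm:jy}
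Let $0<\kappa\le1$ be such that $n=(1+\kappa)2^k$ is an integer. Then every $k$-edge-colouring of $K_n$ has a monochromatic odd cycle of length at most $4k^{3/2}\kappa^{-1/2}$.
\end{theorem}

\begin{theorem}[Ben-Sasson--Viola \cite{BenSassonV14}]\label{thm:pcp}
Let $\mathcal L\in\NEXP$. From an input $I$ one can compute in polynomial time affine maps $Q_1,\dots,Q_q\colon\FF_2^n\to\FF_2^{n'}$ and a Boolean circuit $C$ with the following properties. If $I\in\mathcal L$, then some $\pi\colon\FF_2^{n'}\to\{0,1\}$ satisfies $C(\pi(Q_1x),\dots,\pi(Q_qx))=1$ for all $x\in\FF_2^n$. If $I\notin\mathcal L$, then every $\pi$ satisfies this for at most half of all $x$.
\end{theorem}

In \cite{BenSassonV14}, each output bit of $Q_j$ is an input bit, a negated input bit, or a constant. We only need that such maps are affine.

\section{NEXP-Hardness of Subcube Packing}\label{sec:packing}

Throughout this section we fix a language $\mathcal L\in\NEXP$ and an input $I$. All polynomial bounds refer to the length of $I$.

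\subsection{Transforming Proof Systems into Dependency Formulas}

A \emph{dependency formula} is a Boolean circuit $\Phi$ whose inputs are \emph{coordinates} $x_1,\dots,x_n$ and \emph{variables} $f$, where each variable has a \emph{blind spot} in $[0,n]$. A \emph{strategy} assigns to each variable $f$ a function $f\colon\{0,1\}^n\to\{0,1\}$. If $f$ has blind spot $i\ge1$, this function must not depend on $x_i$; blind spot $0$ imposes no restriction. The \emph{error} of a strategy is the fraction of all $x\in\{0,1\}^n$ for which $\Phi$ is false on $x$ and the values $f(x)$.

\begin{lemma}\label{lem:formula}
One can compute in polynomial time a dependency formula $\Phi$ and a rational $\delta>0$, with $1/\delta$ polynomially bounded, such that some strategy has error $0$ if $I\in\mathcal L$, and every strategy has error at least $\delta$ if $I\notin\mathcal L$.
\end{lemma}

The proof simulates the maps of Theorem~\ref{thm:pcp} one coordinate at a time. It is given in Appendix~\ref{app:packing}.

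\subsection{Transforming Dependency Formulas into Patterns}

We consider subcubes $(x,u)$ with a \emph{body} $x\in\{0,1,*\}^n$ and a \emph{header} $u\in\{0,1,*\}^\lambda$. A \emph{pattern} is a triple $(u,i,\omega)\in\{0,1,*\}^\lambda\times[0,n-1]\times[0,n]$. A subcube \emph{matches} this pattern if its header is $u$ and its body has exactly $\omega$ ones, a $*$ at position $i$, and no other $*$. For $i=0$ this means that the body has no $*$ at all. Given a set of patterns, a \emph{packing} is a set of pairwise disjoint subcubes, each matching one of the patterns.

\begin{lemma}\label{lem:packing}
One can compute in polynomial time a nonempty set of patterns, an integer $V\le2^{n+\lambda}$, and a rational $\delta>0$, with $n$, $2^\lambda$, and $1/\delta$ polynomially bounded, such that there is a packing of size $V$ if $I\in\mathcal L$, and every packing has size at most $V-\delta2^{n-1}$ if $I\notin\mathcal L$.
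\end{lemma}

\begin{proof}
Take $\Phi$ and $\delta$ from Lemma~\ref{lem:formula}. By adding an unused coordinate, we may assume that $x_n$ does not occur in $\Phi$ and that $n$ is not a blind spot. We add \emph{parity variables} $p_0,\dots,p_{n-1}$, where $p_i$ has blind spot $i$, and from now on we only admit strategies with $p_i(x)=\bigoplus_{j\ne i}x_j$. Then every input $x_i$ of $\Phi$ can be replaced by $p_0\oplus p_i$. Introducing variables with blind spot $0$ for the gates and for repeated occurrences, we turn $\Phi$ into a CNF with at most three literals per clause and at most three occurrences per variable. These steps preserve both assertions of Lemma~\ref{lem:formula}.

\medskip\noindent\emph{The Headers.}
Let $\Gamma$ be the graph with vertices $(f,0),(f,1)$ for every variable $f$, and a vertex $(C,\ell)$ for every literal $\ell$ of every clause $C$. Vertices of the same variable or the same clause are adjacent, and $(C,\ell)$ is adjacent to $(f,b)$ if $f=b$ falsifies $\ell$. The maximum degree of $\Gamma$ is at most $4$. So we can greedily split $V(\Gamma)$ into $17$ classes such that vertices in the same class have distance at least $3$.

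A header consists of one segment of $\lceil\log_2|\Gamma|\rceil$ positions for every set $J$ of one or two classes. Hence $2^\lambda$ is polynomially bounded. The union of the classes in $J$ induces a subgraph whose components are single vertices and single edges, and we number these components. In segment $J$, the header $u(\mu)$ of a vertex $\mu$ contains the number of the component of $\mu$ if $\mu$ belongs to this subgraph, and only $*$ otherwise. Then $u(\mu)$ and $u(\mu')$ intersect if and only if $\mu$ and $\mu'$ are equal or adjacent.

\medskip\noindent\emph{The Slots.}
A \emph{slot} is either a pair $(C,x)$ of a clause and a point $x\in\{0,1\}^n$, or a pair $(f,x)$ of a variable and a body $x$ that has a $*$ exactly at the blind spot of $f$. Let $V$ be the number of slots. The slot $(C,x)$ can be \emph{filled} by any of the subcubes $(x,u(C,\ell))$. The slot $(f,x)$ can be filled by $(x,u(f,b))$ for $b\in\{0,1\}$; if $f$ is a parity variable, $b$ must be the parity of the number of ones in $x$. These subcubes are exactly those matching a polynomial list of patterns. Subcubes for the same slot intersect, so a packing fills each slot at most once.

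Given a strategy with error $0$, we fill each variable slot with the value of the variable and each clause slot with a true literal. If the bodies of two chosen subcubes intersect, the corresponding vertices of $\Gamma$ are distinct and nonadjacent. Thus we obtain a packing of size $V$.

Conversely, suppose that a packing leaves fewer than $\delta2^{n-1}$ slots empty. The filled variable slots define part of a strategy, which we complete in any admissible way. A body contains at most two points, so fewer than $\delta2^n$ points lie in the body of an empty slot. At every other point, the literal chosen for each clause is true, since otherwise two subcubes of the packing would intersect. The error is therefore less than $\delta$.
\end{proof}

\section{Estimating Ramsey Numbers by Codes}\label{sec:codes}

In this section we construct graphs whose Ramsey number is determined, up to a small additive error, by an optimisation problem over codes. We let $K_0$ be a sufficiently large absolute constant, and we make no attempt to optimise exponents.

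\begin{definition}
A \emph{system} consists of positive integers $K\ge K_0$, $k\le K$, and $m\in[K^{3000},2K^{3000}]$, a set $P\subseteq[k]$, and, for every $i\in[k]$, a nonempty set $A_i=-A_i$ of nonzero even integers together with an even integer $d_i$ such that $\max A_i<d_i\le K/2$.

A \emph{word} is a tuple $a\in A_1\times\dots\times A_k$. Let $m(a):=m+\sum_ia_i$. The word $a$ is \emph{valid} if $d_i+a_i+1$ divides $m(a)$ for every $i\in P$. Its \emph{weight} is
\[
w(a):=\begin{cases}m(a)&\text{if $a$ is valid},\\ m(a)-1&\text{otherwise}.\end{cases}
\]
Words $a,a'$ are \emph{orthogonal} if $a_i=-a_i'$ for some $i$. A \emph{code} is a set of pairwise orthogonal words.
\end{definition}

The words of a code have distinct sign vectors, so there are at most $2^k$ of them. A code with $2^k$ words is \emph{complete}. Note that $|w(a)-m|\le K^2$ for all words $a$.

\begin{theorem}\label{thm:codes}
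From a system one can compute, in time polynomial in $K$, planar graphs $G_0,\dots,G_k$ of treewidth at most $3$ such that $R:=r(G_0,\dots,G_k)-1$ satisfies the following for all $V\ge0$.
\begin{enumerate}
\item If some complete code has at least $V$ valid words, then $R\ge(m-1)2^k+V$.
\item If every code has at most $V$ valid words, then $R\le(m-1)2^k+V+2^k/K$.
\end{enumerate}
\end{theorem}

For the rest of the section we fix a system and let
\[
\eps:=K^{-2},\qquad \eta:=K^{-7},\qquad h:=m^{2/3},\qquad t:=K^3\lceil\sqrt m\,\rceil,\qquad g:=2K^{11}t+1 .
\]

\subsection{The Forbidden Graphs}

Let $D:=m-1-\sum_id_i$, and let $G_0$ be the star with $D+1$ leaves. Avoiding $G_0$ means that colour $0$ has maximum degree at most $D$.

\medskip\noindent\emph{The Trees $T_s$.}
Fix $i\in[k]$ and write $A_i=\{b_1<\dots<b_\rho\}$, so that $b_{\rho+1-s}=-b_s$. For $s\in[\rho]$, let $T_s$ be the path with $d_i+b_s+1$ edges if $i\in P$, and the star with $d_i+b_s+1$ edges otherwise. Let $T_0$ be a single vertex. Then $T_0\subseteq T_1\subseteq\dots\subseteq T_\rho$. The dependence of $\rho$, $b_s$, and $T_s$ on $i$ is left implicit.

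\medskip\noindent\emph{The Graph $G_i$.}
To \emph{tie} two vertices means to add $2K$ new vertices adjacent to both. To \emph{link} vertices $v,v'$ by a tree $T$ means to add a new copy of $T$, to tie every vertex of one of its bipartition classes to $v$, and to tie every vertex of the other class to $v'$. The graph $G_i$ consists of \emph{roots} $v_0,\dots,v_{g-1}$, with indices modulo $g$, and the following links.
\begin{itemize}
\item For every $s\in[0,\rho]$, we link $v_{8s+3},v_{8s+4}$ by $T_s$, and we link $v_{8s},v_{8s+7}$ by $T_{\rho-s}$.
\item We link every other pair $v_j,v_{j+1}$ of consecutive roots by the star with $K$ leaves.
\end{itemize}
The graph $G_i$ is connected, and $|G_i|\le g+(g+\rho+1)(K+1)(2K+1)\le K^{17}\sqrt m\le h$.

To check planarity and treewidth, replace each tie by an edge and join the two roots of each link by an edge. The roots then induce an outerplanar graph. Each link becomes either a graph $K_{2,j}$ or a subgraph of the join of $K_2$ and a path. All these graphs are planar and have treewidth at most $3$. Both properties are preserved by gluing along an edge, and the ties are restored by gluing on triangles and deleting edges.

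\begin{lemma}\label{lem:split}
Let $j\in[\rho]$. There is no partition of $V(G_i)$ into two parts, both inducing maximum degree less than $K$, such that one part contains no $T_j$ and the other contains no $T_{\rho+1-j}$.
\end{lemma}

\begin{proof}
Consider such a partition. Tied vertices lie in the same part, because otherwise one of them would have $K$ neighbours in its own part. Hence, if both roots of a link lie in one part, so does its tree. In particular, roots linked by the star with $K$ leaves lie in different parts.

As $g$ is odd, two consecutive roots lie in the same part, and they must be $v_{8s+3},v_{8s+4}$ for some $s\in[0,\rho]$. Then $v_{8s}$ and $v_{8s+7}$ both lie in the other part. So one part contains $T_s$ and the other contains $T_{\rho-s}$. After exchanging $j$ and $\rho+1-j$ if necessary, we get $s<j$ and $\rho-s<\rho+1-j$, a contradiction.
\end{proof}

\subsection{Transforming Codes into Colourings}

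\begin{proof}[Proof of Theorem~\ref{thm:codes}(a)]
For every word $a$ of the complete code we take a set $Z_a$ of $w(a)$ vertices. Every sign vector belongs to exactly one word. Two words whose sign vectors differ only at position $i$ must have opposite $i$-th letters. Thus $\sum_aa_i=0$ for each $i$, and there are at least $(m-1)2^k+V$ vertices in total. For $a\ne a'$, we give all edges between $Z_a$ and $Z_{a'}$ a colour $i$ with $a_i=-a_i'$.

To colour the edges inside $Z_a$, let $e_i:=d_i+a_i$. This is an even number in $[2,K-1]$, and $D=m(a)-1-\sum_ie_i$. For $i\in P$, choose $j_i\in[0,e_i]$ with $j_ie_i\equiv w(a)\pmod{e_i+1}$, and choose pairwise disjoint sets $Y_i\subseteq Z_a$ of size $j_ie_i$. If $a$ is valid, all $Y_i$ are empty. We proceed in three steps.
\begin{itemize}
\item For each $i\in P$, partition $Y_i$ into cliques of order $e_i$ and give them colour $i$.
\item For each $i\in P$ in turn, partition $Z_a\setminus Y_i$ into cliques of order $e_i+1$ that consist of uncoloured edges, and give them colour $i$.
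\item For each $i\in[k]\setminus P$ in turn, give colour $i$ to $e_i/2$ edge-disjoint Hamilton cycles of $Z_a$ that consist of uncoloured edges.
\end{itemize}
This is possible by Theorem~\ref{thm:factor}, because no vertex is ever incident with more than $K^2$ coloured edges inside $Z_a$. The remaining edges get colour $0$. If $a$ is valid, every vertex has exactly $D$ neighbours in colour $0$. Otherwise it has at most $(m(a)-2)-(\sum_ie_i-1)=D$.

Suppose that colour $i\ge1$ contains a copy of $G_i$. Since $G_i$ is connected, there is a $j$ such that the copy only meets sets $Z_a$ with $a_i\in\{b_j,b_{\rho+1-j}\}$. Split it into two parts according to this letter. An edge within a part lies inside one set $Z_a$. There, colour $i$ has maximum degree at most $d_i+a_i$, and for $i\in P$ its components have order at most $d_i+a_i+1$. This contradicts Lemma~\ref{lem:split}.
\end{proof}

\subsection{Finding Cells in Arbitrary Colourings}

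We turn to Theorem~\ref{thm:codes}(b). Fix a colouring of $K_N$ in which no colour $i$ contains $G_i$. We may assume that $V\le2^k$ and, passing to a subset of the vertices, that
\begin{equation}\label{eq:N}
(m-1)2^k\le N\le2^{k+1}m .
\end{equation}

\noindent\emph{The Graphs $B_i$.}
Let $i\in[k]$. In this subsection, ``any two vertices'' includes the case that they are equal. A set is \emph{$i$-tied} if any two of its vertices have at least $h$ common $i$-neighbours. An \emph{$i$-pair} consists of two disjoint nonempty sets $U,U'$ such that any two vertices in either set have at least $h$ common $i$-neighbours in the other. It lies \emph{between} $X$ and $Y$ if $U\subseteq X$ and $U'\subseteq Y$.

Let $B_i$ be the graph on $V(K_N)$ that joins $u$ and $u'$ whenever $u\in U$ and $u'\in U'$ for some $i$-pair. The edge $uu'$ itself need not have colour $i$. Let $B:=B_1\cup\dots\cup B_k$.

\begin{lemma}\label{lem:drc}
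Let $X,Y$ be disjoint sets of at most $2m$ vertices each. If there are at least $\eta m^2$ edges of colour $i$ between $X$ and $Y$, then there is an $i$-pair between them.
\end{lemma}

This is an instance of two-sided dependent random choice \cite{KostochkaS03,FoxS11}; Appendix~\ref{app:codes} contains a proof for our parameters. It implies that for every set $S$ that is independent in $B$,
\begin{equation}\label{eq:indep}
|S|\le(1+4k\eta)m,\quad\text{and $S$ spans fewer than $2k\eta m^2$ edges of nonzero colour.}
\end{equation}
Indeed, suppose that $|S|\le2m$. Every graph has a cut containing at least half of its edges, which gives the second assertion. If $|S|\ge m$, then counting degrees gives $|S|-1\le D+4k\eta m$, and the first assertion follows. This also rules out independent sets of size $2m$ or more.

\begin{lemma}\label{lem:embed}
Let $i\in[k]$.
\begin{enumerate}
\item $B_i$ has no closed walk of odd length at most $g/2$.
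\item Let $X_0,\dots,X_3$ be $i$-tied sets with $X_0\cap X_3=\emptyset$ and with an $i$-pair between $X_j$ and $X_{j+1}$ for $j=0,1,2$. Then there is no $s\in[0,\rho]$ such that, in colour $i$, $X_0$ contains $T_s$ and $X_3$ contains $T_{\rho-s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If either statement fails, we embed $G_i$ in colour $i$. A tree can be embedded vertex by vertex into any $i$-pair, with its bipartition classes on prescribed sides. A tie can be embedded whenever its two ends have $h$ common $i$-neighbours. Since $|G_i|\le h$, an unused vertex is available at every step.

(a) Otherwise $B_i$ has an odd cycle $u_0\dots u_{\ell-1}$ with $\ell\le g/2$. Let $(U,U')$ be an $i$-pair with $u_0\in U$ and $u_1\in U'$. Map $v_0$ to $u_0$ and $v_{g-\ell+j}$ to $u_j$ for $j\in[\ell-1]$. Map $v_1,\dots,v_{g-\ell}$ alternately to unused vertices of $U'$ and $U$. As $g-\ell$ is even and at least $8\rho+7$, the two roots of every link now lie on opposite sides of some $i$-pair. We embed the link there.

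(b) Suppose that $s$ exists. Map the trees linking $v_{8s+3},v_{8s+4}$ and $v_{8s},v_{8s+7}$ to the given copies. Map $v_{8s},\dots,v_{8s+7}$ to unused vertices of
\[
X_3,\ X_2,\ X_1,\ X_0,\ X_0,\ X_1,\ X_2,\ X_3,
\]
and the remaining $g-8$ roots, in cyclic order, to unused vertices of $X_2,X_3,\dots,X_3,X_2$. Every other link has its roots in consecutive sets $X_j,X_{j+1}$. We embed its tree into the $i$-pair between these sets, with each class in the set of its root. Now the two ends of every tie lie in a common $i$-tied set, so the ties can be embedded as well.
\end{proof}

\begin{definition}
A \emph{cell} is a set $X$ with $(1-\eps)m\le|X|\le2m$ that has a \emph{partner} $W_i$ for every $i\in[k]$. This is a set disjoint from $X$ such that $m/2\le|W_i|\le2m$ and every $x\in X$ has at least $\frac34|W_i|$ $i$-neighbours in $W_i$.
\end{definition}

\begin{lemma}\label{lem:cell}
Let $X$ be a cell and $i\in[k]$.
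\begin{enumerate}
\item $X$ is $i$-tied, and there is an $i$-pair between $X$ and $W_i$.
\item Any two vertices of $X$ have a common neighbour in $B_i$. Hence $X$ is independent in $B_i$.
\item A vertex with no $B_i$-neighbour in $X$ has fewer than $\eps m$ $i$-neighbours in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,x'\in X$, and let $W'$ be the set of their common $i$-neighbours in $W_i$. Then $|W'|\ge|W_i|/2\ge h$, and every vertex of $X$ has at least $m/8$ $i$-neighbours in $W'$. Lemma~\ref{lem:drc} gives an $i$-pair $(U,U')$ between $X$ and $W'$. Then $(U\cup\{x,x'\},U')$ is an $i$-pair as well. This proves (a) and, since $B_i$ has no triangles, also (b).

For (c), suppose that $u$ has a set $X'$ of at least $\eps m$ $i$-neighbours in $X$. Lemma~\ref{lem:drc} gives an $i$-pair $(U,U')$ between $X'$ and $W_i\setminus\{u\}$. Then $(U,U'\cup\{u\})$ is an $i$-pair, so $u$ has a $B_i$-neighbour in $X$.
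\end{proof}

\noindent\emph{The Word of a Cell.}
Let $(U,U')$ be an $i$-pair between a cell $X$ and its partner $W_i$. Lemma~\ref{lem:embed}(b), applied to $X,U',X,U'$ and $s=\rho$, shows that $X$ contains no $T_\rho$ in colour $i$. We let $a_i(X):=b_s$ for the least $s\in[\rho]$ such that $X$ contains no $T_s$ in colour $i$. This defines a word $a(X)$, and we write $w(X):=w(a(X))$.

Inside $X$, colour $i$ has average degree at most $d_i+a_i(X)$. Summing over all colours, including colour $0$, gives $|X|\le m(a(X))$. By Theorem~\ref{thm:eg}, equality implies that $a(X)$ is valid. Therefore
\begin{equation}\label{eq:size}
|X|\le w(X).
\end{equation}

\noindent\emph{The Family $\CC$.}
Fix a family $\CC$ of pairwise disjoint cells that covers as many vertices as possible, and let $L$ be the set of uncovered vertices. We call $X\in\CC$ a \emph{home} of a vertex $u$ if $u$ has no $B$-neighbour in $X$. In this case $u$ has at least $|X|-1-k\eps m$ $0$-neighbours in $X$ by Lemma~\ref{lem:cell}(c). Since $D\le m-1$,
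\begin{equation}\label{eq:home}
\text{a vertex has at most $(k+1)\eps m$ $0$-neighbours outside its home.}
\end{equation}
In particular, no vertex has two homes. Every cell of $\CC$ is the home of its own vertices.

Two distinct cells of $\CC$ are \emph{$i$-adjacent} if there is an $i$-pair between them. By \eqref{eq:home}, at least $m^2/2$ edges between them have a nonzero colour. So by Lemma~\ref{lem:drc}, they are $i$-adjacent for some $i$. Furthermore, for $X_0,\dots,X_3\in\CC$,
\begin{equation}\label{eq:letters}
a_i(X_0)+a_i(X_3)\le0\quad\text{if $X_0\ne X_3$ and $X_j,X_{j+1}$ are $i$-adjacent for $j=0,1,2$.}
\end{equation}
Otherwise the two letters would be $b_s,b_{s'}$ with $s+s'\ge\rho+2$. Then $X_0$ would contain $T_{s-1}$ and $X_3$ would contain $T_{s'-1}\supseteq T_{\rho-(s-1)}$, contrary to Lemma~\ref{lem:embed}(b). Taking the sequence $X,Y,X,Y$, we see that $a_i(X)+a_i(Y)\le0$ for all $i$-adjacent cells $X,Y$.

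\subsection{Transforming Colourings into Codes}

It remains to count the cells, to bound $|L|$, and to extract a code. For this we need a bipartition of most of each graph $B_i$. The next lemma uses the exponential-shift clustering of Miller, Peng, and Xu \cite{MillerPX13} and is proved in Appendix~\ref{app:codes}.

\begin{lemma}\label{lem:signs}
For every $i\in[k]$ there is a random function $\sigma_i\colon V(K_N)\to\{-1,0,1\}$ with the following properties.
\begin{enumerate}
\item If $\sigma_i(u),\sigma_i(v)\ne0$ and $B_i$ has a walk of length $\ell\le t$ from $u$ to $v$, then $\sigma_i(v)=(-1)^\ell\sigma_i(u)$.
\item For every $v$, with probability at least $1-4K^{-9}$, the function $\sigma_i$ is nonzero on all vertices within $B_i$-distance $5$ of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:codes}(b)]
Let $\sigma(v):=(\sigma_1(v),\dots,\sigma_k(v))$. Fix a \emph{centre} in every cell $X\in\CC$, and let $\sigma(X)$ be the value of $\sigma$ at the centre. A vertex is \emph{good} if, for every $i$, the function $\sigma_i$ is nonzero within $B_i$-distance $3$ of it. A cell is \emph{good} if all its vertices are. Let $L'$ be the set of good vertices of $L$ that have either a good home or no home.

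By Lemmas~\ref{lem:cell}(b) and \ref{lem:signs}(b), each vertex and each cell fails to be good with probability at most $4\eta/K$. By Markov's inequality, we can fix $\sigma$ such that
\begin{equation}\label{eq:good}
|L\setminus L'|\le\eta|L|,\quad\text{and at most $\eta|\CC|$ cells are not good.}
\end{equation}
Lemmas~\ref{lem:cell}(b) and \ref{lem:signs}(a) show that all vertices of a good cell $X$ have the value $\sigma(X)$, and that
\begin{equation}\label{eq:opposite}
\sigma_i(X)=-\sigma_i(u)\quad\text{if $u$ is good and has a $B_i$-neighbour in $X\in\CC$.}
\end{equation}

Let $z\in\{-1,1\}^k$, and let $z^i$ denote $z$ with its $i$-th entry negated. The vertices $v$ with $\sigma(v)=z$ are independent in $B$. Let $L_z$ be the set of those that lie in $L'$. A cell $X\in\CC$ \emph{covers} $z$ if $\sigma_i(X)\in\{0,z_i\}$ for all $i$. If no cell covers $z$, we call $z$ a \emph{hole}. Let $H$ be the number of holes, and let $\kappa:=1/(K^2m)$.

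\begin{claim}\label{claim:count}
$|\CC|+H\le(1+\kappa)2^k$.
\end{claim}

\begin{proof}
We colour the complete graph whose nodes are the cells of $\CC$ and the holes. An edge between two cells gets a colour $i$ for which they are $i$-adjacent. Setting $\sigma(z):=z$ for holes, every other edge gets a colour $i$ for which its ends have opposite nonzero values of $\sigma_i$. If the claim fails, we apply Theorem~\ref{thm:jy} to $\lceil(1+\kappa)2^k\rceil$ of the nodes. We obtain an odd cycle in some colour $i$ whose length is at most $4k^{3/2}K\sqrt m\le t/5$.

By Lemma~\ref{lem:cell}(b), the centres of $i$-adjacent cells are joined by a walk of length $5$ in $B_i$. So by Lemma~\ref{lem:embed}(a), the cycle contains a hole. Removing the holes leaves paths of cells whose ends have nonzero values of $\sigma_i$. By Lemma~\ref{lem:signs}(a), the values at the ends of such a path with $j$ edges differ by the factor $(-1)^j$. Every other edge of the cycle negates $\sigma_i$. Hence the cycle has even length, a contradiction.
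\end{proof}

The next claim says that a hole accounts for noticeably fewer vertices than a cell.

\begin{claim}\label{claim:holes}
$N\le\sum_{X\in\CC}w(X)+(1-\eps/3)mH$.
\end{claim}

\begin{proof}
First let $z$ be covered by a cell $X$, and suppose that there is a vertex $u\in L_z$. By \eqref{eq:opposite}, $X$ is the home of $u$. Thus $X$ is good and $\sigma(X)=z$. We show that some $z^i$ is a hole. Otherwise, choose a cell $W_i$ covering $z^i$ for every $i$; it is different from $X$. Let $x\in X\cup\{u\}$. By \eqref{eq:opposite}, $x$ has no $B_j$-neighbour in $W_i$ for $j\ne i$. By Lemma~\ref{lem:cell}(c) and \eqref{eq:home}, all but at most $2k\eps m$ vertices of $W_i$ are $i$-neighbours of $x$. So $X\cup\{u\}$ is a cell with partners $W_i$, contrary to the choice of $\CC$.

It follows that at most $kH$ covered vectors $z$ have $L_z\ne\emptyset$. They belong to distinct cells $X$, and by \eqref{eq:indep} each of them satisfies
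\begin{equation}\label{eq:covered}
|X|+|L_z|\le(1+4k\eta)m\le w(X)+5k\eta m .
\end{equation}

Now call a hole $z$ \emph{full} if $|L_z|\ge(1-\eps/2)m$, and \emph{light} if $|L_z|<m/2$. We show that for every full hole $z$, some $z^i$ is a light hole. Suppose not. Let $W_i:=L_{z^i}$ if $z^i$ is a hole, and let $W_i$ be a cell covering $z^i$ otherwise. In both cases $m/2\le|W_i|\le2m$, and there is no $B_j$-edge between $L_z$ and $W_i$ for $j\ne i$. By Lemma~\ref{lem:drc}, fewer than $k\eta m^2$ edges between these sets have a colour outside $\{0,i\}$.

Delete from $L_z$ every vertex that is incident, for some $i$, with more than $\eps m$ of these edges. Also delete every vertex that is incident with more than $\eps m$ edges of nonzero colour inside $L_z$. Using \eqref{eq:indep}, we delete at most $(k^2+4k)\eta m/\eps\le\eps m/2$ vertices. A remaining vertex has at least $(1-3\eps/2)m-1$ $0$-neighbours in $L_z$, hence at most $2\eps m$ outside $L_z$, and hence at least $|W_i|-3\eps m$ $i$-neighbours in $W_i$. So the remaining vertices form a cell inside $L$, again contrary to the choice of $\CC$.

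Thus there are at most $k$ times as many full holes as light holes. For a full hole, $|L_z|$ exceeds $(1-\eps/2)m$ by at most $\eps m$. For a light hole, it falls short of this value by more than $k\eps m$. Therefore
\begin{equation}\label{eq:holes}
\sum_{z\text{ hole}}|L_z|\le(1-\eps/2)mH .
\end{equation}

Finally, at most $(k+1)H$ of the sets $L_z$ are nonempty. So $|L'|\le4kmH$, and \eqref{eq:good} gives $|L\setminus L'|\le2\eta|L'|\le8k\eta mH$. Together with \eqref{eq:size}, \eqref{eq:covered}, and \eqref{eq:holes}, this yields
\[
N\le\sum_{X\in\CC}w(X)+\bigl(1-\eps/2+5k^2\eta+8k\eta\bigr)mH .
\]
The claim follows because $13K^2\eta\le\eps/6$.
\end{proof}

\begin{claim}\label{claim:code}
$\sum_{X\in\CC}w(X)\le(m-1)|\CC|+V+5K^2\eta2^k$.
\end{claim}

\begin{proof}
Let $H':=(1+\kappa)2^k-|\CC|$, so that $H'\ge H$ by Claim~\ref{claim:count}. By \eqref{eq:N} and Claim~\ref{claim:holes},
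\[
(m-1)2^k\le(m+K^2)(1+\kappa)2^k-\eps mH'/3 .
\]
Hence $H'\le6K^42^k/m\le\eta2^k$, and $|\CC|\ge(1-\eta)2^k$. By \eqref{eq:good}, at most $2\eta2^k$ cells are not good, and so at least $(1-3\eta)2^k$ cells are good.

Good cells that are $i$-adjacent have opposite values of $\sigma_i$. In particular, $\sigma$ is injective on the good cells. Call two good cells \emph{$i$-mates} if their values of $\sigma$ differ exactly at position $i$. Such cells are $j$-adjacent for some $j$, and necessarily $j=i$. For each $i$, at most $3\eta2^k$ good cells, and hence at most $5\eta2^k$ cells in total, have no $i$-mate.

Let $\ell_i(X):=0$ if $X$ has an $i$-mate $X'$ with $a_i(X')=-a_i(X)$, and let $\ell_i(X):=1$ otherwise. Letters are even, so by \eqref{eq:letters} the $i$-th letters of two $i$-mates sum to $0$ or to at most $-2$. In both cases, the pair contributes at most $0$ to $\sum_X(a_i(X)+\ell_i(X))$. A cell without an $i$-mate contributes at most $K$. Thus
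\begin{equation}\label{eq:loose}
\sum_{X\in\CC}\sum_{i\in[k]}\bigl(a_i(X)+\ell_i(X)\bigr)\le5K^2\eta2^k .
\end{equation}

Call $X$ \emph{tight} if $\ell_i(X)=0$ for all $i$. Let $X,Y$ be distinct tight cells. Choose $i$ such that they are $i$-adjacent, and let $X'\ne Y'$ be their $i$-mates. We know that $a_i(X)+a_i(Y)\le0$. Applying \eqref{eq:letters} to $X',X,Y,Y'$ gives $-a_i(X)-a_i(Y)\le0$. Hence the words of the tight cells are distinct and form a code, and at most $V$ of them are valid.

So at most $V+\sum_X\sum_i\ell_i(X)$ cells have a valid word. The claim now follows from \eqref{eq:loose} and the definition of $w$.
\end{proof}

Since $(1-\eps/3)m\le m-1$, the three claims give
\[
N\le(m-1)(|\CC|+H)+V+5K^2\eta2^k\le(m-1)2^k+V+(K^{-2}+5K^{-5})2^k .
\]
The last term is at most $2^k/K$, as required.
\end{proof}

\section{NEXP-Completeness of the Ramsey Problem}\label{sec:main}

To connect the two previous sections, we express patterns by divisibility conditions.

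\begin{lemma}\label{lem:system}
From the output of Lemma~\ref{lem:packing} one can compute in polynomial time a system with $k=n+\lambda+1$ and a polynomially bounded $K\ge2^{\lambda+3}/\delta$ such that the following holds. If $\nu$ is the maximum size of a packing, then every code has at most $\nu$ valid words, and some complete code has at least $\nu$ valid words.
\end{lemma}

\begin{proof}
We discard patterns that no subcube matches.

\medskip\noindent\emph{The Letters.}
For $j\in[n]$ let $\alpha_j:=2$ and $\beta_j:=4j$. For $j\in[n+1,n+\lambda]$ let $\alpha_j:=20n\cdot5^{j-n}$ and $\beta_j:=2\alpha_j$. Let $A_j:=\{\pm\alpha_j,\pm\beta_j\}$ for $j<k$, except that $A_n:=\{\pm2\}$. For a subcube $c$ without a $*$ at position $n$, we obtain $\enc(c)$ by replacing the symbols $0,1,*$ at position $j$ by $-\alpha_j,\alpha_j,\beta_j$, respectively. If $c$ matches a pattern $\tau$, then the sum of the entries of $\enc(c)$ depends only on $\tau$. We denote it by $S_\tau$.

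Let $M:=1+\sum_j\beta_j$, and let $p$ be the odd number $4M+2000n^4+1$. We set
\[
K:=\max\{K_0,\;p^5,\;\lceil2^{\lambda+3}/\delta\rceil\},
\]
and we let $m$ be the least integer $m\ge K^{3000}$ with $m\equiv M\pmod{p^2-4}$. All these numbers are polynomially bounded. Let $P:=[n]$ and $d_j:=p-1$ for $j\in P$. A word $a$ will thus be valid if and only if $p+a_j$ divides $m(a)$ for all $j\in[n]$.

\medskip\noindent\emph{The Last Position.}
For every pattern $\tau=(u,i,\omega)$ we choose an even number $y_\tau\in[p^4]$ such that $m_\tau:=m+S_\tau+y_\tau$ is
\begin{itemize}
\item divisible by $E:=(p-2)(p+2)(p+4i)$, and
\item not divisible by any number $q\in\{p\pm4j\mid j\in[n-1]\}\setminus\{p+4i\}$.
\end{itemize}
Such a number exists. As $E$ is odd, some even $y\in[2E]$ meets the first requirement, and then so do the $2n+1$ candidates $y+2E\ell\le p^4$ for $\ell\in[0,2n]$. Each $q$ is odd and differs from each of the three factors of $E$ by a nonzero amount of at most $8n$. So $\gcd(q,2E)\le(8n)^3$. If $q$ excluded two candidates, we would get $q\le(8n)^3\cdot2n$, which is false. Fewer than $2n$ numbers $q$ have to be avoided, so some candidate remains.

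We let $A_k$ consist of all numbers $\pm y_\tau$, and we let $d_j:=2+\max A_j$ for $j>n$. This defines a system.

\begin{claim}\label{claim:valid}
The valid words are exactly the words $(\enc(c),y_\tau)$ where $c$ matches the pattern $\tau$.
\end{claim}

\begin{proof}
Such a word $a$ has $m(a)=m_\tau$, so it is valid. Conversely, let $a$ be valid, with $a_k=\pm y_\tau$ for $\tau=(u,i,\omega)$. Let $S:=\sum_{j<k}a_j$, and note that $|S|,|S_\tau|<M$. The number $q:=p+a_n\in\{p\pm2\}$ exceeds $4M$ and divides both $m(a)$ and $m_\tau$.

If $a_k=-y_\tau$, then $q$ divides $m(a)+m_\tau=2m+S+S_\tau$, and hence it divides $2M+S+S_\tau$. This number lies strictly between $0$ and $4M$, a contradiction. So $a_k=y_\tau$ and $q$ divides $S-S_\tau$. It follows that $S=S_\tau$ and $m(a)=m_\tau$. By the choice of $y_\tau$, the letters $a_1,\dots,a_n$ are all $\pm2$, except possibly for $a_i=4i$.

Compare $a$ with the encoding of a subcube matching $\tau$. In both, the sum of the body letters has absolute value at most $6n$, and the sum of the header letters is a multiple of $100n$. So the body sums agree, and so do the header sums. Representations in base $5$ with digits in $[-2,2]$ are unique, so the header letters of $a$ encode $u$. For $i\ge1$, the body sum modulo $4$ shows that $a_i=4i$. The body sum then shows that exactly $\omega$ body letters equal $2$.
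\end{proof}

In a valid word, the last letter and the letters encoding $*$ are positive. Hence two valid words are orthogonal if and only if their subcubes are disjoint, and every code has at most $\nu$ valid words.

Conversely, extend a packing of size $\nu$ to a partition of $\{0,1\}^{n+\lambda}$ by adding single points. For every subcube $c$ of the partition, form the word $(\enc(c),y)$, where $y=y_\tau$ if $c$ matches a pattern $\tau$, and $y\in A_k$ is arbitrary otherwise. Take all words that arise from it by changing signs at position $k$ and at the $*$ positions of $c$. Two words from the same subcube are orthogonal at one of these positions. Words from different subcubes are orthogonal at a position separating the subcubes. We obtain a code with $2\cdot2^{n+\lambda}=2^k$ words, at least $\nu$ of which are valid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For membership in $\NEXP$, guess a colouring of $K_N$ and check all $N^{|G_i|}$ maps from $V(G_i)$ to $V(K_N)$ for every $i$.

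For hardness, let $\mathcal L\in\NEXP$. Given $I$, we apply Lemma~\ref{lem:packing}, Lemma~\ref{lem:system}, and Theorem~\ref{thm:codes}. We output the graphs $G_0,\dots,G_k$ and the number $N:=(m-1)2^k+V$, where $V$ is taken from Lemma~\ref{lem:packing}. This takes polynomial time. If $I\in\mathcal L$, then $r(G_0,\dots,G_k)\ge N+1$. If $I\notin\mathcal L$, then
\[
r(G_0,\dots,G_k)\le N+1-\delta2^{n-1}+2^k/K\le N+1-2^k/K,
\]
because $K\ge2^{\lambda+3}/\delta$. As Ramsey numbers are integers, $r(G_0,\dots,G_k)\le N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The nondeterministic time hierarchy theorem \cite{SeiferasFM78} gives $\NP\ne\NEXP$, so \Ram\ is not in $\NP$. If it were in $\coNP$, then $\NP\subseteq\NEXP\subseteq\coNP$, which again implies $\NP=\NEXP$.

In our reduction, the bounds for the two cases differ by a factor of at least $1+1/(2Km)$, and $s\ge|G_0|\ge m/2$. An approximation with relative error $s^{-2}\le4/m^2$ would therefore decide $\mathcal L$.
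\end{proof}

\section{Conclusions}

We have shown that the decision problem for generalised Ramsey numbers is $\NEXP$-complete. Consequently, there is no system of polynomial-size, efficiently checkable certificates for all true lower bounds on these numbers, and there is none for all true upper bounds.

In our construction the Ramsey numbers are exponential because there are many colours. This leaves the following restriction, which is the setting of \cite{Burr84}.

\dproblem{$2$-Ramsey}
{Graphs $G_0,G_1$ and a number $N\in\mathbb N$ (in binary encoding).}
{Is $r(G_0,G_1)>N$?}

We do not know whether this problem is $\NEXP$-hard. We also leave open the diagonal case $G_0=\dots=G_k$ with an unbounded number of colours.

\appendix

\section{Deferred Proofs from Section~\ref{sec:packing}}\label{app:packing}

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
The formula $\Phi$ is the conjunction of the conditions introduced below. Variables have blind spot $0$ unless stated otherwise.

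\medskip\noindent\emph{Composition with Affine Maps.}
Call a map $e\colon\FF_2^n\to\FF_2^n$ \emph{elementary} if it replaces one coordinate $x_i$ by an affine function $\varphi(x)$ and keeps the others. Given a variable $f$, we introduce variables $g_0,g_1$ with blind spot $i$, a variable $f'$, and the conditions
\[
f=g_{x_i}\qquad\text{and}\qquad f'=g_{\varphi(x)} .
\]
For any function $f$, we can satisfy them everywhere by letting $g_b$ be $f$ with $x_i$ fixed to $b$, and $f':=f\circ e$. Conversely, if they hold at $x$ and at $e(x)$, then $f'(x)=g_{\varphi(x)}(x)=g_{\varphi(x)}(e(x))=f(e(x))$.

Let $\alpha\colon\FF_2^n\to\FF_2^n$ be an affine map whose image has codimension $c$. By Gaussian elimination, $\alpha=e_1\circ\dots\circ e_\ell$ for $\ell=O(n^2)$ elementary maps, of which $c$ set a coordinate to $0$ and the others are bijective. Iterating the construction gives a variable $f^\alpha$ with intended value $f\circ\alpha$. We have $f^\alpha(x)=f(\alpha x)$ unless $\Phi$ is false at one of the points $x,\,e_\ell(x),\,e_{\ell-1}(e_\ell(x)),\dots,\alpha x$. Each of these partial compositions is at most $2^c$-to-one. So every strategy with error $\zeta$ satisfies
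\begin{equation}\label{eq:compose}
\Pr_x\bigl[f^\alpha(x)\ne f(\alpha x)\bigr]\le(\ell+1)2^c\zeta .
\end{equation}

\noindent\emph{The Conditions.}
Take $Q_1,\dots,Q_q$ and $C$ from Theorem~\ref{thm:pcp}. Let $S_j$ be the image of $Q_j$, let $Z_j$ be the kernel of its linear part, and let $\gamma:=1/(4q^2)$. Call distinct indices $j,l$ \emph{close} if $|S_j\cap S_l|\ge\gamma\max\{|S_j|,|S_l|\}$. For close $j,l$, choose affine maps $\alpha,\beta\colon\FF_2^n\to\FF_2^n$ with images $Q_j^{-1}(S_j\cap S_l)$ and $Q_l^{-1}(S_j\cap S_l)$ such that $Q_j\alpha=Q_l\beta$. To obtain them, let the first $\dim(S_j\cap S_l)$ coordinates select a point of $S_j\cap S_l$, and let the other coordinates select a preimage of this point. Both images have density at least $\gamma$ in $\FF_2^n$.

We introduce variables $f_1,\dots,f_q$ and impose, together with the conditions for the compositions,
\begin{enumerate}
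\item $C(f_1,\dots,f_q)=1$,
\item $f_j=f_j^{\,x\mapsto x+v}$ for every $j$ and every vector $v$ of a fixed basis of $Z_j$, and
\item $f_j^\alpha=f_l^\beta$ for all close $j,l$, with $\alpha,\beta$ as above.
\end{enumerate}
The formula can be computed in polynomial time. If $I\in\mathcal L$, the functions $f_j:=\pi\circ Q_j$ extend to a strategy with error $0$.

\medskip\noindent\emph{Decoding a Strategy.}
Consider a strategy with error $\zeta$. We call an event \emph{rare} if its probability is at most $\zeta$ times a polynomial in $n$ and $q$. In all our uses of \eqref{eq:compose} we have $2^c\le1/\gamma$, so the event in \eqref{eq:compose} is rare.

Adding basis vectors one at a time, we see from (b) that $f_j(x)\ne f_j(x+v)$ is rare for uniform $x\in\FF_2^n$ and $v\in Z_j$. For $y\in S_j$, let $\pi_j(y)$ be a majority value of $f_j$ on $Q_j^{-1}(y)$. Then $f_j(x)\ne\pi_j(Q_jx)$ is rare. For close $j,l$, the points $\alpha x$ and $\beta x$ are uniform on sets of density at least $\gamma$. So by (c), outside a rare event,
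\[
\pi_j(Q_j\alpha x)=f_j(\alpha x)=f_l(\beta x)=\pi_l(Q_l\beta x).
\]
The point $Q_j\alpha x=Q_l\beta x$ is uniform on $S_j\cap S_l$. Hence it is rare that a uniform point of $S_j\cap S_l$ has different values under $\pi_j$ and $\pi_l$.

Call $y\in S_j$ \emph{doubtful for $j$} if $y\in S_l$ for some $l$ with $|S_j\cap S_l|<\gamma|S_j|$. As $Q_jx$ is uniform on $S_j$, it is doubtful for $j$ with probability at most $q\gamma$. Define $\pi(y):=\pi_l(y)$ for the least $l$ such that $y\in S_l$ and $y$ is not doubtful for $l$, and let $\pi(y):=0$ if there is no such $l$. If $y=Q_jx$ is not doubtful for $j$, then this index $l$ exists and is equal or close to $j$.

Consequently, $\pi(Q_jx)=f_j(x)$ holds for all $j$ outside a rare event and an event of probability at most $q^2\gamma=1/4$. By (a), there is a fixed polynomial $F$ such that
\[
\Pr_x\bigl[C(\pi(Q_1x),\dots,\pi(Q_qx))=1\bigr]\ge\tfrac34-F(n,q)\,\zeta .
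\]
If $I\notin\mathcal L$, this forces $\zeta\ge\delta:=1/(4F(n,q))$.
\end{proof}

\section{Deferred Proofs from Section~\ref{sec:codes}}\label{app:codes}

\begin{proof}[Proof of Lemma~\ref{lem:drc}]
We work in the bipartite graph of colour $i$ between $X$ and $Y$, and we add isolated vertices so that both sides have size $2m$. Pick $30$ vertices of $Y$ independently and uniformly, and let $A\subseteq X$ be their common neighbourhood. By convexity, the expected size of $A$ is at least $2m(\eta/4)^{30}$. The expected number of tuples in $A^{10}$ with fewer than $h$ common neighbours is at most $(2m)^{10}(h/2m)^{30}\le1$. Delete one vertex from each such tuple. For some outcome we obtain a set $U\subseteq X$ in which every $10$-tuple has at least $h$ common neighbours, and
\[
|U|\ge2m(\eta/4)^{30}-1\ge2m^{11/12}.
\]
The last inequality holds because $\eta^{30}=K^{-210}$ and $m^{-1/12}\le K^{-250}$.

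Now pick $8$ vertices of $U$ independently and uniformly, and let $U'\subseteq Y$ be their common neighbourhood. The expected number of pairs in $U'\times U'$ with fewer than $h$ common neighbours in $U$ is at most $(2m)^2(h/|U|)^8\le1/64$. Fix an outcome without such pairs. Any two vertices of $U$, together with the $8$ chosen ones, have at least $h$ common neighbours, and these all lie in $U'$. Hence $(U,U')$ is an $i$-pair. It contains none of the added isolated vertices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
Distances refer to $B_i$. Every vertex $c$ draws an independent exponential random variable $\xi_c$ with rate $\theta:=K^{-9}/t$. If some $\xi_c$ exceeds $g/8$, we let $\sigma_i$ be identically $0$. By \eqref{eq:N}, this happens with probability at most $2^{k+1}m\,e^{-K^2/4}\le K^{-9}$.

For $c$ in the component of $v$, the \emph{score} of $c$ at $v$ is $\xi_c-\dist(c,v)$. We say that $c$ \emph{leads at $v$ by $x$} if its score exceeds all other scores at $v$ by more than $x$. Suppose that all $\xi_c$ are at most $g/8$. If some $c$ leads at $v$ by $2t$, we let $\sigma_i(v):=(-1)^{\dist(c,v)}$, and otherwise we let $\sigma_i(v):=0$. In the first case, the score of $c$ is at least $\xi_v\ge0$, so $\dist(c,v)\le g/8$.

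(a) Moving along an edge changes the difference of two scores by at most $2$. So the same vertex $c$ leads at $u$ and at $v$. The given walk and shortest paths from $c$ to $u$ and $v$ form a closed walk of length at most $g/4+t\le g/2$. By Lemma~\ref{lem:embed}(a), its length is even, which proves (a).

(b) If some vertex leads at $v$ by $2t+10$, then it leads by $2t$ at all vertices within distance $5$ of $v$. For all real $y$ and all $x\ge0$ we have $\Pr[\xi_c>y+x]\ge e^{-\theta x}\Pr[\xi_c>y]$. Conditioning on the other variables, we obtain
\[
\Pr[c\text{ leads at $v$ by }x]\ge e^{-\theta x}\Pr[c\text{ leads at $v$ by }0].
\]
Almost surely, exactly one vertex leads at $v$ by $0$. Summing over $c$ shows that some vertex leads at $v$ by $2t+10$ with probability at least $e^{-\theta(2t+10)}\ge1-3K^{-9}$. Together with the bound in the first paragraph, this proves (b).
\end{proof}

\end{document}
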